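\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Betti numbers of symplectic orbifolds in dimensions 4 and 6]
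{Sharp bounds for the Betti numbers of symplectic orbifolds of dimensions four and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Menet proved that a primitively symplectic orbifold of dimension 4 satisfies $b_2\leq 23$. We prove the same bound in dimension 6, and we lower it to 22 when the singularities are not isolated. Both values are attained. In dimension 4 we refine their inequality to $(b_2-3)(b_3+2)\leq 40$, which is an equality for both known smooth deformation types. In any dimension, $b_2\leq 23$ as soon as the singular locus has a component of dimension 2, 4 or 6. The main tool is an inequality of Hodge index type which bounds the first cohomology of the bundles associated with the holonomy representation.
\end{abstract}

\maketitle

\section{Introduction}
Irreducible holomorphic symplectic manifolds are one of the three kinds of factors in the Beauville--Bogomolov decomposition. Few examples are known, and a basic step towards a classification is to bound the second Betti number, which determines the number of moduli. The same problem arises for Fujiki's \emph{primitively symplectic orbifolds} \cite{Fujiki}, where quotient singularities of codimension at least 4 are allowed (Definition \ref{def}).

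\begin{question}\label{ques}
What is the largest second Betti number of a primitively symplectic orbifold of a given dimension?
\end{question}

For smooth fourfolds the answer is 23, by Beauville and Guan \cite{Guan}. L.~Fu and Menet showed that singularities do not change it \cite[Theorem 1.3]{FM}.

\begin{thm}[Fu--Menet]\label{thm:FM}
A primitively symplectic orbifold of dimension 4 has $b_2\leq 23$, and it is smooth if $b_2=23$.
\end{thm}

For smooth sixfolds, Sawon \cite{Sawon6} obtained the bound 23 under a hypothesis on the Looijenga--Lunts--Verbitsky decomposition of the cohomology, and J.~Fu, B.~Wang, S.~Wang and Zheng \cite{FWWZ} recently proved it in general. Manifolds of higher dimension are treated in \cite{FWZlinear, FWZhigh} by means of Lagrangian fibrations. For orbifolds of any dimension, Beckmann and Song \cite{BS} gave a conditional bound in terms of the Riemann--Roch polynomial.

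Our first result answers Question \ref{ques} in dimension 6.

\begin{thm}\label{main}
Let $X$ be a primitively symplectic orbifold of dimension 6. Then
$$b_2(X)\leq 23.$$
If the singularities of $X$ are not isolated, then $b_2(X)\leq 22$. Both bounds are attained.
\end{thm}

Our second result strengthens the inequality of Theorem \ref{thm:FM} in its own dimension.

\begin{thm}\label{main2}
Let $X$ be a primitively symplectic orbifold of dimension 4. Then
$$\big(b_2(X)-3\big)\big(b_3(X)+2\big)\leq 40.$$
Equality holds for Hilbert squares of K3 surfaces and for generalized Kummer fourfolds.
\end{thm}

By restriction to the singular locus, these results give information in all dimensions.

\begin{thm}\label{main3}
Let $X$ be a primitively symplectic orbifold whose singular locus has an irreducible component of dimension 2, 4 or 6. Then $b_2(X)\leq 23$. This applies to every $X$ of dimension at most 10 with non-isolated singularities, and the bound is attained in dimension 8.
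\end{thm}

The three theorems are proved in Section \ref{sec:proofs}, and the extremal examples are listed in Section \ref{sec:examples}. Except for the bound 22 and the application to dimension 10, the statements remain true when singularities of codimension 2 are allowed.

We fall short of the exact analogue of Theorem \ref{thm:FM} on one point: we do not prove that a 6-dimensional orbifold with $b_2=23$ is smooth. We show that it is smooth unless $h^{3,1}=21$, and that it has at most 116 singular points in that case (Proposition \ref{extremal}).

\medskip
Let us describe the method. Let $E$ be the bundle associated with an irreducible representation of the holonomy group. The space $H^2(X,\End E)$ has a real structure on which the trace form is Lorentzian. It contains two natural classes: a Casimir element built from the curvature, and a projector built from $H^1(X,E)$. They are orthogonal, and this bounds $h^1(X,E)$ (Proposition \ref{index}). The singularities contribute no correction term. Applying this to $T_X$ and to the primitive 2-forms gives Theorem \ref{main2}. In dimension 6, the primitive 3-forms give
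$$(2b_2-1)(h^{3,1}-h^{1,1})\leq 3(38-b_2),$$
with equality for the $K3^{[3]}$-type and for O'Grady's sixfold. If $b_2\geq 24$, then $h^{3,1}=h^{1,1}$, and we conclude with Salamon's relation \cite{Salamon} in the orbifold form given in \cite{FM}.

Several ingredients are due to others. The last step follows Sawon's strategy in \cite{Sawon6}. The Hodge theory with coefficients in $E$ is Verbitsky's \cite{Verbitsky}. The curvature computation belongs to Rozansky--Witten theory \cite{RW, HS}, in Kapranov's formulation \cite{Kapranov}. For $E=T_X$, our inequality is equivalent to that of Guan \cite[Lemma 3]{Guan}, Sawon \cite{SawonTop} and Beckmann--Song \cite{BS}. We do not use \cite{FWWZ}, so the argument also gives another proof for smooth sixfolds.

\section{Reminders on symplectic orbifolds}\label{sec:reminders}

\subsection{Symplectic orbifolds}
By an orbifold we mean a connected normal complex space with quotient singularities. Bundles, forms and metrics are taken in the orbifold sense, as in \cite[Section 2]{FM}. Dolbeault's theorem, harmonic theory and the Hodge--Riemann relations hold on compact K\"ahler orbifolds; see \cite{Fujiki} and \cite[Section 2]{Menet}.

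\begin{defi}\label{def}
A \emph{symplectic orbifold} is a compact K\"ahler orbifold $X$ of dimension $2n>0$ with a holomorphic symplectic form $\sigma$ on its smooth locus. We say that $X$ is
\begin{enumerate}[$(i)$]
\item \emph{primitive} if $b_1(X)=0$ and $h^{2,0}(X)=1$;
\item \emph{primitively symplectic} if it is primitive and $\Sing X$ has codimension at least 4;
\item \emph{of full holonomy} if it has a K\"ahler metric with holonomy group $\Sp(n)$.
\end{enumerate}
\end{defi}

For $n\geq 2$ the condition $b_1=0$ follows from $h^{2,0}=1$ (\emph{cf.}\ \cite[Proposition 6.7]{Fujiki}), so $(ii)$ agrees with \cite[Definition 3.1]{FM}. By the Bochner principle, an orbifold of full holonomy is primitive and $H^*(X,\cO_X)=\C[\bar\sigma]/(\bar\sigma^{n+1})$. A primitive symplectic surface is resolved by a K3 surface, so it has $b_2\leq 22$.

\begin{thm}[Campana \cite{Campana}]\label{decomposition}
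A symplectic orbifold has a Ricci-flat K\"ahler metric, for which $\sigma$ is parallel. It has a finite orbifold cover which is an isometric product $A\times Y_1\times\dots\times Y_k$, where $A$ is a flat complex torus, possibly a point, and the $Y_i$ are symplectic orbifolds of full holonomy.
\end{thm}

\begin{cor}\label{trichotomy}
A primitive symplectic orbifold $X$ of dimension 4 or 6 has full holonomy, or is covered by a torus, or is covered by a product of surfaces of full holonomy.
\end{cor}
\begin{proof}
The holonomy group of $X$ normalizes its identity component. Hence it preserves the tangent space of $A$ and, for each $d$, the sum of the tangent spaces of the $Y_i$ of dimension $d$. The component of $\sigma$ along any of these subspaces is a holomorphic 2-form on $X$. Since $h^{2,0}(X)=1$, only one of the subspaces is non-zero. If the cover is a single $Y_i$, the holonomy group of $X$ is a compact subgroup of $\Sp(2n,\C)$ containing $\Sp(n)$, so it equals $\Sp(n)$.
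\end{proof}

\subsection{Deformations}
All deformations below are small and locally trivial. They preserve the singularities, the cohomology ring and the Hodge numbers.

\begin{thm}[{Bakker--Lehn \cite[Sections 4 and 5]{BL}}]\label{torelli}
Let $X$ be a primitive symplectic orbifold of dimension $2n$, and let $q$ be its Beauville--Bogomolov form, which has signature $(3,b_2-3)$.
\begin{enumerate}[$(i)$]
\item The deformations of $X$ are primitive symplectic, and their periods $[\sigma]$ fill an open subset of the quadric $\{q=0\}\subset\mathbb{P}(H^2(X,\C))$.
\item The subalgebra of $H^*(X,\C)$ generated by $H^2(X,\C)$ is $\Sym^*H^2(X,\C)/(x^{n+1} : q(x)=0)$. In particular it satisfies Poincar\'e duality, and equals $\Sym^kH^2(X,\C)$ in degree $2k\leq 2n$.
\end{enumerate}
\end{thm}

We call $X$ \emph{very general} if the Mumford--Tate group of $H^2(X,\Q)$ contains $\SO(q)$. Every $X$ has very general deformations. Indeed, suppose that a $\Q$-subgroup of $\GL(H^2(X,\Q))$ contains the Hodge circle for an open set of periods. Its Lie algebra then contains $x\wedge y\in\mathfrak{so}(q)$ for an open set of real planes $\langle x,y\rangle$, so it contains $\mathfrak{so}(q)$. There are countably many $\Q$-subgroups, and Baire's theorem applies.

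\subsection{Hodge theory with coefficients}\label{sec:hodge}
In this subsection and in Section \ref{sec:index}, $X$ has full holonomy and dimension $2n\geq 4$. Let $J$ be a parallel orthogonal complex structure anticommuting with the given one. Composing $J$ with complex conjugation gives parallel antilinear maps $j$ on $T=T^{1,0}X$ and on $\Lambda^{0,1}$, with $j^2=-1$. We extend $j$ multiplicatively to $\Lambda^{0,*}$. For a unitary frame $\epsilon_1,j\epsilon_1,\dots,\epsilon_n,j\epsilon_n$ of $\Lambda^{0,1}$, put
$$\tau=\sum_i\epsilon_i\wedge j\epsilon_i.$$
This is a non-zero constant multiple of $\bar\sigma$, and $j\tau=\tau$. Let $\Lambda_\tau$ be the adjoint of multiplication by $\tau$. For $u\in\Lambda^{0,1}$, and for $v\in\Lambda^{0,2}$ with $\Lambda_\tau v=0$, we have
\begin{equation}\label{HR}
u\wedge ju\wedge\tau^{n-1}=\frac{|u|^2}{n}\,\tau^n,\qquad
v\wedge jv\wedge\tau^{n-2}=-\frac{|v|^2}{n(n-1)}\,\tau^n.
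\end{equation}
By Schur's lemma it suffices to check this for $u=\epsilon_1$ and $v=\epsilon_1\wedge\epsilon_2$.

Let $F$ be the Hermitian holomorphic bundle associated with a representation of $\Sp(n)$. For an $F$-valued $(0,k)$-form $\gamma$, let $\gamma^\dagger$ be the $F^\vee$-valued $(0,k)$-form obtained by applying $j$ to the form part and the metric to the coefficient. For forms with values in endomorphisms, we apply $j$ and take the adjoint.

\begin{lemma}[\emph{cf.}\ Verbitsky \cite{Verbitsky}]\label{commute}
The operators $\Lambda_\tau$ and $\dagger$ commute with the $\db$-Laplacian, hence with harmonic projection. Holomorphic sections of $F$ are parallel.
\end{lemma}
\begin{proof}
The metric is Ricci-flat, so the Lichnerowicz formula on $\Lambda^{0,*}\otimes F$ reads $2\Delta_{\db}=\nabla^*\nabla+\mathcal{R}$, where $\mathcal{R}$ is Clifford multiplication by the curvature of $F$. This curvature lies in $\mathfrak{sp}(n)\otimes\mathfrak{u}(F)$. The action of $\mathfrak{sp}(n)$ on $\Lambda^{0,*}$ commutes with $\Lambda_\tau$ and $j$, and it is zero on $\Lambda^{0,0}$. The formula is local, so it holds on an orbifold.
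\end{proof}

\section{A Hodge index inequality}\label{sec:index}
Let $E$ be the bundle associated with a non-trivial irreducible representation of $\Sp(n)$. We write $\tau$ also for $\tau\cdot\id_E$, and we often omit the sign $\wedge$.

\subsection{The trace form}
Since $H^4(X,\cO_X)=\C\tau^2$, we can define a symmetric bilinear form on $H^2(X,\End E)$ by
$$\tr(xy)=(x,y)\,\tau^2\quad\text{in }H^4(X,\cO_X).$$
We call a class \emph{real} if its harmonic representative is fixed by $\dagger$. By Lemma \ref{commute}, any $\db$-closed form fixed by $\dagger$ has a real class.

\begin{lemma}\label{lorentz}
The form $(\cdot,\cdot)$ is real and Lorentzian on the space of real classes. In particular, if $x$ and $y$ are real and $(x,x)>0$, then $(x,x)(y,y)\leq(x,y)^2$.
\end{lemma}
\begin{proof}
We have $(\tau,\tau)=\rk E>0$. A real harmonic form is the orthogonal sum of a real multiple of $\tau$ and a real harmonic form $x$ with $\tr x=0$. By Lemma \ref{commute}, $\Lambda_\tau x$ is a parallel endomorphism of $E$. It is scalar since $E$ is irreducible, and it is traceless. So $\Lambda_\tau x=0$, and \eqref{HR} gives
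$$\tr(xx)\,\tau^{n-2}=\tr(xx^\dagger)\,\tau^{n-2}=-\frac{|x|^2}{n(n-1)}\,\tau^n.$$
Multiplying by $\sigma^n$ and integrating, we get $(x,x)<0$ if $x\neq0$.
\end{proof}

\subsection{The Casimir class and the projector}
Let $(e_a)$ be a local frame of $T$. For a Hermitian holomorphic bundle with curvature $R$, put $R_a=R(e_a,\cdot)$. This is a $(0,1)$-form with values in endomorphisms. Repeated indices are summed.

\begin{lemma}\label{kills}
Let $\gamma$ be a $\db$-closed $(0,k)$-form with values in a Hermitian holomorphic bundle $F$. Then $(R_a\gamma)_a$ is $\db$-exact as a $(0,k+1)$-form with values in $T^\vee\otimes F$.
\end{lemma}
\begin{proof}
We have $R\wedge\gamma=\db(\nabla^{1,0}\gamma)$.
\end{proof}

From now on $R$ is the curvature of $E$. It is a real, $J$-invariant 2-form with skew-Hermitian values, so $R(v,\cdot)^\dagger=-R(jv,\cdot)$ for $v\in T$. For a unitary frame $(e_a)$ we therefore have
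$$C_E:=\sum_aR_aR_a^\dagger=\pi^{ab}R_aR_b,$$
where $\pi=-\sum_ae_a\otimes je_a$ is a parallel non-degenerate bivector. The second expression shows that $C_E$ is $\db$-closed. The first shows that $C_E^\dagger=C_E$, and together with \eqref{HR} it gives $(C_E,\tau)>0$, because $E$ is not flat.

\begin{prop}\label{index}
We have
$$\big(\rk E+h^1(X,E)\big)\,(C_E,C_E)\leq(C_E,\tau)^2.$$
\end{prop}
\begin{proof}
Put $h=h^1(X,E)$. Let $\gamma$ and $\gamma'$ be harmonic $E$-valued $(0,1)$-forms. Then $\gamma'^\dagger$ is harmonic, so the contraction $\langle\gamma\wedge\gamma'^\dagger\rangle$ is a $\db$-closed $(0,2)$-form. By \eqref{HR}, its class is $\tau$ times a fixed positive multiple of the $L^2$-product of $\gamma$ and $\gamma'$. We can therefore choose a basis $\gamma_1,\dots,\gamma_h$ of the harmonic forms such that, in cohomology,
$$\langle\gamma_i\wedge\gamma_k^\dagger\rangle=-\langle\gamma_k^\dagger\wedge\gamma_i\rangle=\delta_{ik}\,\tau.$$
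Consider the $\db$-closed $(0,2)$-form with values in $E\otimes E^\vee=\End E$
$$\Pi=\sum_i\gamma_i\wedge\gamma_i^\dagger.$$
It is fixed by $\dagger$, since $j(u\wedge ju')=u'\wedge ju$ for $(0,1)$-forms $u$ and $u'$. In cohomology we have $\tr\Pi=h\tau$ and $\Pi^2=-\tau\Pi$. Hence
$$(\tau+\Pi,\tau+\Pi)=\rk E+2h-h=\rk E+h.$$
By Lemma \ref{kills}, the form $C_E\gamma_i=\pi^{ab}R_a(R_b\gamma_i)$ is exact. So $(C_E,\Pi)=0$, and $(C_E,\tau+\Pi)=(C_E,\tau)$. Now apply Lemma \ref{lorentz} to $x=\tau+\Pi$ and $y=C_E$.
\end{proof}

\subsection{Computation of the traces}
We show that the two sides of Proposition \ref{index} depend on $X$ only through $h^1(X,E)$ and the real numbers
$$c=(C_T,\tau)>0,\qquad \rho=\frac{(C_T,C_T)}{c^2}.$$
By invariant theory, there are constants $\iota,\alpha,\beta$ such that for all $\xi\in\mathfrak{sp}(2n,\C)$,
\begin{equation}\label{traces}
\tr_E\xi^2=\iota\tr_T\xi^2,\qquad\tr_E\xi^3=0,\qquad\tr_E\xi^4=\alpha\tr_T\xi^4+\beta(\tr_T\xi^2)^2.
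\end{equation}

\begin{prop}\label{casimir}
We have $(C_E,\tau)=\iota c$ and
$$3\,(C_E,C_E)=\Big(\beta+\frac{5\alpha+\iota-4\beta}{2}\,\rho\Big)c^2.$$
\end{prop}
\begin{proof}
Let $K$ be the curvature of $T$. Put $t_{ab}=\tr(K_aK_b)$, which is antisymmetric in $a$ and $b$. By \eqref{traces}, $\tr(R_aR_b)=\iota\,t_{ab}$, and the first formula follows. For the second one we need two identities.

Write $(K_a)^b{}_c=\pi^{bd}K_{adc}$. The $(0,1)$-form $K_{adc}$ is symmetric in $a,c$ because the metric is K\"ahler, and in $d,c$ because $\pi$ is parallel. Hence
$$(C_T)^c{}_g=\pi^{cd}\pi^{ab}\pi^{ef}K_{ade}K_{bfg},\qquad t_{dg}=-\pi^{ab}\pi^{ef}K_{ade}K_{bfg},$$
which gives the first identity:
\begin{equation}\label{CT}
(C_T)^c{}_g=\pi^{cd}\,t_{gd}.
\end{equation}
Let $\equiv$ denote equality modulo $\db$-exact forms with values in the relevant tensor bundle. Lemma \ref{kills}, applied to $F=T^\vee\otimes\End E$ and $\gamma=(R_c)_c$, gives Kapranov's Jacobi identity \cite{Kapranov}:
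\begin{equation}\label{jacobi}
R_bR_c+R_cR_b\equiv(K_b)^e{}_c\,R_e.
\end{equation}
Since $\tr_E\xi^3=0$, it follows that
\begin{equation}\label{triple}
\tr(R_aR_eR_d)=\tfrac12\tr\big((R_aR_e+R_eR_a)R_d\big)\equiv\tfrac{\iota}{2}\,(K_a)^g{}_e\,t_{gd}.
\end{equation}

Now put
$$Q_E=\tr(C_E^2)=\pi^{ab}\pi^{cd}\tr(R_aR_bR_cR_d),\qquad Q_E'=\pi^{ab}\pi^{cd}\tr(R_aR_cR_bR_d).$$
Using \eqref{jacobi}, \eqref{triple} and \eqref{CT} in turn, and the fact that 1-forms anticommute, we find
\begin{equation}\label{QQ}
Q_E+Q_E'\equiv-\pi^{ab}\pi^{cd}(K_b)^e{}_c\tr(R_aR_eR_d)\equiv\tfrac{\iota}{2}\,(C_T)^g{}_c\,\pi^{cd}t_{gd}=\tfrac{\iota}{2}\,Q_T.
\end{equation}
The tensor $P^{abcd}=\pi^{ab}\pi^{cd}-\pi^{ac}\pi^{bd}+\pi^{ad}\pi^{bc}$ is totally antisymmetric. The graded cyclicity of the trace and \eqref{QQ} give
$$P^{abcd}\tr(R_aR_bR_cR_d)=2Q_E-Q_E'\equiv3Q_E-\tfrac{\iota}{2}\,Q_T.$$
For $E=T$ the right-hand side is $\frac52Q_T$. By \eqref{CT} we also have
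$$P^{abcd}\,t_{ab}\,t_{cd}=(\tr C_T)^2-2Q_T.$$
The last relation in \eqref{traces} gives the identity of $(4,4)$-forms $\tr R^4=\alpha\tr K^4+\beta(\tr K^2)^2$. Contracting it with $P$, we obtain
$$3Q_E-\tfrac{\iota}{2}\,Q_T\equiv\tfrac{5\alpha}{2}\,Q_T+\beta\big((\tr C_T)^2-2Q_T\big).$$
Since $(\tr C_T)^2\equiv c^2\tau^2$ and $Q_T\equiv\rho c^2\tau^2$, this is the second formula.
\end{proof}

\subsection{Application to Hodge numbers}

\begin{cor}\label{hodge}
Let $X$ be a symplectic orbifold of full holonomy.
\begin{enumerate}[$(i)$]
\item If $\dim X=4$, then $(b_2-3)(b_3+2)\leq40$.
\item If $\dim X=6$, then $0\leq(2b_2-1)(h^{3,1}-h^{1,1})\leq3(38-b_2)$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $h^1(X,T)=h^{1,1}=b_2-2$, Proposition \ref{index} for $E=T$ gives
\begin{equation}\label{rho}
\rho\leq\frac1{b_2+2n-2}.
\end{equation}
We now take for $E$ the bundle of primitive $n$-forms, so that $\Lambda^nT^\vee\simeq E\oplus\Lambda^{n-2}T^\vee$. Let $\pm x_1,\dots,\pm x_n$ be the eigenvalues of $\xi$ on $T$, and put $p_k=\sum_ix_i^{2k}$. Thus $\tr_T\xi^{2k}=2p_k$.

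$(i)$ Here $\rk E=5$ and $h^1(X,E)=h^{2,1}=b_3/2$. The weights of $E$ are $0$ and $\pm x_1\pm x_2$. So $\tr_E\xi^2=4p_1$ and $\tr_E\xi^4=12p_1^2-8p_2$, that is, $(\iota,\alpha,\beta)=(2,-4,3)$. Propositions \ref{index} and \ref{casimir} give
$$(5+b_3/2)(1-5\rho)\leq4.$$
By \eqref{rho}, we get $(10+b_3)(b_2-3)\leq8(b_2+2)$, which is the claim.

$(ii)$ Here $\rk E=14$ and $h:=h^1(X,E)=h^{3,1}-h^{1,1}\geq0$. The weights of $E$ are $\pm x_1\pm x_2\pm x_3$ and the $\pm x_i$. So $\tr_E\xi^2=10p_1$ and $\tr_E\xi^4=24p_1^2-14p_2$, that is, $(\iota,\alpha,\beta)=(5,-7,6)$. We obtain
$$(14+h)(2-9\rho)\leq25.$$
By \eqref{rho}, we get $(14+h)(2b_2-1)\leq25(b_2+4)$, which is the claim.
\end{proof}

\section{Bounding the Betti numbers}

\subsection{Salamon's relation in dimension six}

\begin{prop}\label{salamon}
Let $X$ be a primitive symplectic orbifold of dimension 6 with finite singular set. Then
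$$70+30b_2-16b_3+6b_4-b_6\geq|\Sing X|.$$
\end{prop}
\begin{proof}
Let $G_x\subset\Sp(6,\C)$ be the local fundamental group at $x$, and put
$$S_p=\sum_{x\in\Sing X}\frac1{|G_x|}\sum_{g\in G_x\smallsetminus\{\id\}}\frac{\tr\Lambda^pg}{\det(\id-g)}.$$
The orbifold Salamon relation \cite[Theorem A.4]{FM} states in our case that
$$\sum_{k=0}^{12}(-1)^k(3k^2-111)\,b_k=\sum_{p=0}^6(-1)^p(6p^2-57)\,S_p.$$
Since $b_k=b_{12-k}$, $S_p=S_{6-p}$ and $b_1=0$, it can be rewritten as
\begin{equation}\label{sal}
70+30b_2-16b_3+6b_4-b_6=\sum_{p=0}^6(-1)^p\big(2(p-3)^2-1\big)S_p.
\end{equation}
Let $e^{\pm i\theta_1},e^{\pm i\theta_2},e^{\pm i\theta_3}$ be the eigenvalues of an element $g\neq\id$. None of them is 1, and
$$\sum_p(-1)^p\frac{\tr\Lambda^pg}{\det(\id-g)}\,e^{(p-3)t}=\prod_{k=1}^3\Big(1+\frac{e^t-2+e^{-t}}{4\sin^2(\theta_k/2)}\Big).$$
Comparing the terms of order 0 and 2 in $t$, we get
$$\sum_p(-1)^p\big(2(p-3)^2-1\big)\frac{\tr\Lambda^pg}{\det(\id-g)}=\sum_{k=1}^3\frac1{\sin^2(\theta_k/2)}-1\geq2.$$
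So each singular point contributes at least $2(1-1/|G_x|)\geq1$ to the right-hand side of \eqref{sal}.
\end{proof}

\subsection{Estimate of the middle cohomology}

\begin{prop}\label{middle}
Let $X$ be a primitive symplectic orbifold of dimension 6 with $h^{3,1}=h^{1,1}$. Write $b_4=\binom{b_2+1}2+m$. Then $m\geq0$ and $b_6\geq\binom{b_2+2}3+mb_2$.
\end{prop}
\begin{proof}
Write $H^k=H^k(X,\Q)$, and let $Z\subset H^4$ be the orthogonal of the image of $\Sym^4H^2$ in $H^8$. By Theorem \ref{torelli}$(ii)$, $H^4=\Sym^2H^2\oplus Z$ as Hodge structures, so $\dim Z=m$. We have $h^{4,0}=h^{2,0}=1$ and $h^{3,1}=h^{1,1}$. Therefore $\Sym^2H^2$ accounts for all of $H^{4,0}$ and $H^{3,1}$, and $Z$ is of type $(2,2)$. The same holds on every deformation of $X$.

For $z,z'\in Z$, the quadratic form $x\mapsto\int_Xzz'x^2$ thus vanishes at the periods of all deformations. By Theorem \ref{torelli}$(i)$ it is a multiple of $q$, so
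$$\int_X(zx)(z'x')=B(z,z')\,q(x,x')\qquad(x,x'\in H^2)$$
for a symmetric bilinear form $B$ on $Z$. Let $\omega$ be a K\"ahler class. The class $z\omega^3$ is orthogonal to $H^2$, hence zero. So $z$ is primitive, and $B$ is definite by the Hodge--Riemann relations.

The intersection form therefore pulls back to the non-degenerate form $B\otimes q$ on $Z\otimes H^2$. It follows that $Z\otimes H^2$ embeds in $H^6$ as a non-degenerate subspace. By the definition of $Z$, this subspace is orthogonal to $\Sym^3H^2\subset H^6$, so the two meet only in 0.
\end{proof}

\subsection{Reduction to full holonomy and isolated singularities}

\begin{lemma}\label{reduction}
Let $X$ be a very general primitive symplectic orbifold with $b_2(X)\geq23$.
\begin{enumerate}[$(i)$]
\item If $\dim X\leq6$, then $X$ has full holonomy.
\item If $\Sing X$ has an irreducible component of dimension $d$ with $0<d\leq6$, then there is a symplectic orbifold $Y$ of full holonomy with $\dim Y\leq d$ and $b_2(Y)\geq b_2(X)$.
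\end{enumerate}
\end{lemma}
\begin{proof}
Consider a non-constant holomorphic map $A\times Y_1\times\dots\times Y_k\to X$, where the source is as in Theorem \ref{decomposition} and has dimension at most 6. It induces a morphism of Hodge structures
$$H^2(X,\Q)\longrightarrow H^2(A,\Q)\oplus\bigoplus_iH^2(Y_i,\Q),$$
which is non-zero on a K\"ahler class. As $X$ is very general, $H^2(X,\Q)$ is simple, so it embeds in one of the summands. Suppose that it embeds in $H^2(A,\Q)$. Its Mumford--Tate group is then a subquotient of $\GL(H^1(A,\Q))$, which has dimension at most 144. This is impossible, since $\dim\SO(q)\geq253$. Hence $b_2(Y_i)\geq b_2(X)$ for some $i$.

Applied to a cover of $X$, this excludes the last two cases of Corollary \ref{trichotomy}, and $(i)$ follows.

For $(ii)$, let $\Sigma$ be the normalization of the given component. In a linear chart $V/G$ of $X$, each branch of $\Sigma$ has the form $V^H/N$, where $H$ is a subgroup of $G$ and $N$ is the stabilizer of the subspace $V^H$. The symplectic form and an orbifold K\"ahler metric restrict to a symplectic form and a K\"ahler metric on $V^H$. So $\Sigma$ is a symplectic orbifold, and we apply the first paragraph to the cover of $\Sigma$ given by Theorem \ref{decomposition}.
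\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}
In the three proofs we may assume that $X$ is very general. Unless otherwise stated, we only use that $X$ is primitive. The examples showing sharpness are in Section \ref{sec:examples}.

\begin{proof}[Proof of Theorem \ref{main2}]
We go through the cases of Corollary \ref{trichotomy}. If $X$ has full holonomy, we apply Corollary \ref{hodge}$(i)$. If $X$ is covered by a product of two surfaces of full holonomy, then $b_3=0$, and $b_2\leq22$ by Lemma \ref{reduction}$(i)$.

Suppose that $X$ is covered by a torus. Its holonomy group $G\subset\Sp(2)$ acts on $U=\C^4\simeq U^\vee$. Harmonic forms are parallel, so $H^{p,r}(X)\simeq(\Lambda^pU\otimes\Lambda^rU)^G$. If $U$ is irreducible, then $b_2=3$ and we are done. Otherwise let $W\subsetneq U$ be an irreducible subrepresentation. Since $h^{2,0}=1$, the only non-zero invariant symplectic subspace is $U$. Hence $W\neq jW$ and $U=W\oplus jW$, with $\dim W=2$. This gives $h^{1,1}=\dim\End_G(U)\leq4$. The 6-dimensional representation $\Lambda^2U$ has a trivial summand, so it contains each of $W$ and $jW$ at most twice, and $h^{2,1}=\dim\Hom_G(U,\Lambda^2U)\leq4$. As $h^{3,0}=h^{1,0}=0$, we get $b_2\leq6$, $b_3\leq8$ and $(b_2-3)(b_3+2)\leq30$.
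\end{proof}

In particular, every primitive symplectic orbifold of dimension at most 4 has $b_2\leq23$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $b:=b_2(X)\geq24$. By Lemma \ref{reduction}$(i)$, $X$ has full holonomy. A positive-dimensional component of $\Sing X$ would have dimension 2 or 4, which Lemma \ref{reduction}$(ii)$ and the preceding bound exclude. So $\Sing X$ is finite.

We have $2b-1\geq47$ and $3(38-b)\leq42$. By Corollary \ref{hodge}$(ii)$, the integer $h^{3,1}-h^{1,1}$ is zero. Propositions \ref{salamon} and \ref{middle} now give
\begin{align*}
0&\leq70+30b+6\binom{b+1}2-\binom{b+2}3-(b-6)m\\
&=-\frac{(b+6)(b^2-21b-70)}6-(b-6)m.
\end{align*}
The last expression is negative for $b\geq24$, a contradiction.

If $X$ is primitively symplectic with non-isolated singularities, then $\Sing X$ has a component of dimension 2. Surfaces of full holonomy have $b_2\leq22$, so Lemma \ref{reduction}$(ii)$ shows that $b_2(X)\leq22$.
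\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We have shown that every primitive symplectic orbifold of dimension at most 6 has $b_2\leq23$. The first claim follows from Lemma \ref{reduction}$(ii)$. If $X$ is primitively symplectic of dimension at most 10, the components of $\Sing X$ have even dimension at most 6, which gives the second claim.
\end{proof}

\subsection{The extremal case}
This subsection is not needed for the main theorems.

\begin{prop}\label{extremal}
Let $X$ be a primitively symplectic orbifold of dimension 6 with $b_2=23$. Then either $h^{3,1}=22$ and $X$ is smooth, or $h^{3,1}=21$ and $X$ has at most 116 singular points.
\end{prop}
\begin{proof}
We may assume that $X$ is very general. It has isolated singularities by Theorem \ref{main} and full holonomy by Lemma \ref{reduction}. By Corollary \ref{hodge}$(ii)$, $h:=h^{3,1}-21$ is 0 or 1.

By Tighe's extension of the Looijenga--Lunts--Verbitsky theorem to isolated singularities \cite{Tighe}, $H^*(X,\C)$ is a module over $\mathfrak{so}(25,\C)$. The subalgebra generated by $H^2$ is a submodule, and the weights in $H^{p,r}$ have first two coordinates $\frac{p+r}2-3$ and $\frac{p-r}2$. Let $M$ be a complementary submodule in the even cohomology. It lies in degrees 4, 6 and 8, so it is a sum of modules $\Lambda^k\C^{25}$ with $0\leq k\leq12$. Such a summand contributes $\binom{21}{k-2}$ to $h$. Hence only $k\leq2$ occurs, and $k=2$ occurs exactly $h$ times.

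The summands with $k=0,1,2$ contribute $-1$, $-17$ and $-116$ to the left-hand side of Proposition \ref{salamon}. The subalgebra generated by $H^2$ contributes $116$, and the odd cohomology contributes $-16b_3\leq0$. So $|\Sing X|\leq116(1-h)$.
\end{proof}

\section{Examples}\label{sec:examples}
Throughout, $S$ is a K3 surface.

\subsection{Dimension 4}
The Hilbert square $S^{[2]}$ has $(b_2,b_3)=(23,0)$, and a generalized Kummer fourfold has $(b_2,b_3)=(7,8)$ \cite{GS}. Both give equality in Theorem \ref{main2}.

\subsection{Dimension 6}
The Hilbert scheme $S^{[3]}$ has $b_2=23$ and $h^{3,1}=22$ \cite{GS}. O'Grady's sixfold has $b_2=8$ and $h^{3,1}=12$ \cite{MRS}. Both attain the upper bound in Corollary \ref{hodge}$(ii)$.

Let $\mathfrak{A}_3$ permute the factors of $S^3$ cyclically. The quotient is singular exactly along the small diagonal, which has codimension 4, and $H^2(S^3/\mathfrak{A}_3,\Q)\simeq H^2(S,\Q)$. So it is primitively symplectic, with non-isolated singularities and $b_2=22$.

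\subsection{Higher dimensions}
Let $Y$ be an irreducible holomorphic symplectic manifold of dimension at least 4. The symmetric square $Y^2/\mathfrak{S}_2$ is primitively symplectic, its singular locus is a copy of $Y$, and its second Betti number is $b_2(Y)$. Taking $Y=S^{[2]}$ shows that Theorem \ref{main3} is sharp, and that $b_2=23$ does not force smoothness in dimension 8. Taking O'Grady's tenfold, which has $b_2=24$, shows that Theorem \ref{main3} needs a restriction on the dimension of the component.

\subsection{Summary}
\[
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ & $\dim X$ & $b_2$ & $\Sing X$ & bound attained\\
\hline
$S^{[2]}$ & 4 & 23 & $\varnothing$ & Theorem \ref{main2}\\
\hline
$\operatorname{Kum}_2$ & 4 & 7 & $\varnothing$ & Theorem \ref{main2}\\
\hline
$S^{[3]}$ & 6 & 23 & $\varnothing$ & Theorem \ref{main}, Corollary \ref{hodge}$(ii)$\\
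\hline
$\operatorname{OG}_6$ & 6 & 8 & $\varnothing$ & Corollary \ref{hodge}$(ii)$\\
\hline
$S^3/\mathfrak{A}_3$ & 6 & 22 & $S$ & Theorem \ref{main}, non-isolated case\\
\hline
$(S^{[2]})^2/\mathfrak{S}_2$ & 8 & 23 & $S^{[2]}$ & Theorem \ref{main3}\\
\hline
\end{tabular}
\]

\begin{thebibliography}{99}

\bibitem{BL} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022), 223--265.

\bibitem{BS} T.~Beckmann, J.~Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem{Campana} F.~Campana, \emph{Orbifoldes \`a premi\`ere classe de Chern nulle}, in: The Fano Conference, Univ. Torino, 2004, 339--351.

\bibitem{FWWZ} J.~Fu, B.~Wang, S.~Wang, Z.~Zheng, \emph{A sharp bound for the second Betti number of hyperk\"ahler sixfolds}, arXiv:2610.15803.

\bibitem{FWZlinear} J.~Fu, S.~Wang, Z.~Zheng, \emph{A linear bound for the second Betti number of hyperk\"ahler manifolds}, arXiv:2611.39840.

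\bibitem{FWZhigh} J.~Fu, S.~Wang, Z.~Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{FM} L.~Fu, G.~Menet, \emph{On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four}, arXiv:2001.06643.

\bibitem{Fujiki} A.~Fujiki, \emph{On primitively symplectic compact K\"ahler V-manifolds of dimension four}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 71--250.

\bibitem{GS} L.~G\"ottsche, W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993), 235--245.

\bibitem{Guan} D.~Guan, \emph{On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. 8 (2001), 663--669.

\bibitem{HS} N.~Hitchin, J.~Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. 106 (2001), 599--615.

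\bibitem{Kapranov} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

\bibitem{Menet} G.~Menet, \emph{Global Torelli theorem for irreducible symplectic orbifolds}, J. Math. Pures Appl. 137 (2020), 213--237.

\bibitem{MRS} G.~Mongardi, A.~Rapagnetta, G.~Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018), 984--1013.

\bibitem{RW} L.~Rozansky, E.~Witten, \emph{Hyper-K\"ahler geometry and invariants of three-manifolds}, Selecta Math. 3 (1997), 401--458.

\bibitem{Salamon} S.~Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996), 137--155.

\bibitem{Sawon6} J.~Sawon, \emph{A bound on the second Betti number of hyperk\"ahler manifolds of complex dimension six}, arXiv:1511.09105.

\bibitem{SawonTop} J.~Sawon, \emph{Topological bounds on hyperk\"ahler manifolds}, arXiv:2112.11617.

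\bibitem{Tighe} B.~Tighe, \emph{The LLV algebra for primitive symplectic varieties with isolated singularities}, arXiv:2211.06776.

\bibitem{Verbitsky} M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996), 633--669.

\end{thebibliography}

\end{document}
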